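# Bispectral Meixner polynomials in several variables: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliev proved that the multivariate Meixner polynomials satisfy two dual systems of difference equations whose coefficients have degree at most one. We extend his theorem to polynomials attached to an arbitrary commutative Frobenius algebra; his families come from the algebra $\mathbb C^{d+1}$. We then prove a converse. An orthogonal system satisfying either half of the bispectral problem, with linear eigenvalues and coefficients of degree at most one, is a product of our families, whatever the order of the operators. For $d\ge 13$, some of these systems are not limits of the known Meixner and Charlier families. For positive measures we also classify the solutions of a single such equation. This yields the classification of natural exponential families with quadratic variance function in every dimension, a problem posed by Letac.

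## 1. Introduction

### 1.1. Setting

Let $\Pi=\mathbb C[x_1,\dots,x_d]$, and let $e_1,\dots,e_d$ be the standard basis of $E=\mathbb C^d$. Put $\langle u,v\rangle=\sum u_jv_j$, and $|n|=\sum n_j$ for $n\in\mathbb Z^d$.

An *orthogonal system* is a basis $(P_n)_{n\in\mathbb N_0^d}$ of $\Pi$ with $\deg P_n=|n|$ and
$$\mu(P_nP_m)=h_n\delta_{nm},\qquad h_n\neq0,$$
for a linear functional $\mu$ with $\mu(1)=1$. Two systems are *equivalent* if they differ by an invertible affine change of $x$, a rescaling of each $P_n$, and a permutation of $n_1,\dots,n_d$. Products of systems are taken in disjoint sets of variables.

A *difference operator* is a finite sum of shifts $f(x)\mapsto f(x+\gamma)$, $\gamma\in\mathbb C^d$, multiplied by functions of $x$. An operator on $\Pi$ is *affine* if it has the form
$$\sum_j x_jF_j(\partial)+F_0(\partial)$$
with formal power series $F_0,\dots,F_d$. This class is stable under affine changes of $x$. It contains the difference and differential operators of every order whose coefficients have degree at most one.

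We study the bispectral problem
$$L_iP_n=n_iP_n\qquad(1\le i\le d),\tag{1}$$
$$x_iP_n=\sum_{\gamma\in\mathbb Z^d} b_{i,\gamma}(n)P_{n+\gamma}\qquad(1\le i\le d).\tag{2}$$
In (2), only finitely many $\gamma$ occur, and $b_{i,\gamma}(n)=0$ whenever $n\in\mathbb N_0^d$ and $n+\gamma\notin\mathbb N_0^d$.

### 1.2. Previous results

**Bispectrality.** Iliev [14, Theorem 4.1] proved (1) and (2) for the multivariate Meixner polynomials, which go back to Griffiths [10]. His operators use the shifts $0,\pm e_k,e_k-e_l$ and have coefficients of degree at most one. Other approaches to these polynomials, and their Charlier analogue, are due to Genest, Miki, Vinet and Zhedanov [9], Groenevelt and Vermeulen [11], and Sasaki [23].

**Converse results.** Iliev and Xu [15] classified, under mild assumptions, the positive lattice weights whose orthogonal polynomials are eigenfunctions of one operator with these same shifts. They describe the problem with even the additional shifts $\pm(e_k+e_l)$ as much harder [15, Remark 2.4].

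**Exponential families.** In one variable, Meixner's classification [18] corresponds to Morris's six types of natural exponential families with quadratic variance function [21]. Letac [17] posed the classification problem in $\mathbb R^d$. Casalis solved two cases:

- Homogeneous quadratic variance functions come from Wishart families on symmetric cones [1].
- *Simple* quadratic variance functions, whose quadratic part is $a\,mm^{\mathsf T}$, fall into $2d+4$ types [2].

Feinsilver [7] and Pommeret [22] related quadratic variance to orthogonality of Sheffer polynomials of different degrees. Pommeret also related the simple quadratic case to full orthogonality. Recently, Catrina, Derdzinski and Stan [4] described the related class of 1-Meixner random vectors by Jordan algebras. To my knowledge, the general case of Letac's problem has remained open.

### 1.3. New results

A *Meixner datum* consists of a number $a\in\mathbb C\setminus\{-1,-\frac12,-\frac13,\dots\}$ and a commutative associative algebra $A=\mathbb C1\oplus E$, with unit $1$, such that
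$$e_ie_j=\sum_k t_{ijk}e_k-a\delta_{ij}1,\qquad t_{ijk}\text{ totally symmetric}.\tag{3}$$

Every commutative Frobenius algebra of dimension $d+1$ gives such data, for each allowed $a\neq0$. Indeed, choose a linear form $\varepsilon$ with $\varepsilon(1)=1$ and $\varepsilon(yy')$ nondegenerate. Then take a basis of $\ker\varepsilon$ with $\varepsilon(e_ie_j)=-a\delta_{ij}$. This gives (3) with $t_{ijk}=-\varepsilon(e_ie_je_k)/a$.

For $y\in A$ write $y=[y]_01+\sum_j[y]_je_j$. Put $Z=\sum z_je_j$, and define power series $\theta_j(z)$ and $\kappa(z)$ by
$$\theta_j=[\log(1+Z)]_j,\qquad \frac{\partial\kappa}{\partial z_j}=-[(1+Z)^{-1}]_j,\qquad\kappa(0)=0.$$
With $g_r=\prod_{j=0}^{r-1}(1+ja)$, define polynomials $M_n$ by
$$\exp\big(\langle x,\theta(z)\rangle-\kappa(z)\big)=\sum_n g_{|n|}M_n(x)\frac{z^n}{n!}.\tag{4}$$
Finally, put $D=\sum_j e_j\,\partial/\partial x_j$.

**Theorem A (extension).** *For every Meixner datum, $(M_n)$ is an orthogonal system with $h_n=n!/g_{|n|}$. It satisfies $L_iM_n=n_iM_n$, where*
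$$L_i=\Big(\sum_jx_j\,[e_i\exp(-D)]_j+[\exp(-D)]_i\Big)[\exp D]_i,\tag{5}$$
*and*
$$x_iM_n=(1+a|n|)M_{n+e_i}+\sum_{j,k}t_{ijk}n_kM_{n+e_j-e_k}+n_iM_{n-e_i}.\tag{6}$$
*The $L_i$ are commuting differential–difference operators of finite order. They are all difference operators if and only if $A$ is semisimple.*

Iliev's theorem is contained in the case where $A$ is semisimple and $a\ne0$. The semisimple data with $a=0$ give the multivariate Charlier polynomials (see §2.2). We say that a system is of *Griffiths type* if it is equivalent to a product of systems with semisimple algebras.

**Theorem B (converse).** *For an orthogonal system $(P_n)$, the following are equivalent.*

1. *Equations (1) hold with affine operators $L_i$.*
2. *After rescaling the $P_n$, equations (2) hold with polynomials $b_{i,\gamma}$ of degree at most one.*
3. *The system is equivalent to a product of systems from Theorem A.*

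*Moreover, (1) holds with affine difference operators, with any finite set of shifts, if and only if the system is of Griffiths type.*

Theorem A cannot be obtained from the known cases by taking limits.

**Corollary C.** *For every $d\ge13$, some system satisfying the conditions of Theorem B is not a coefficientwise limit of systems of Griffiths type.*

For positive measures, a single equation suffices for a classification. Let $\mu$ be a probability measure on $\mathbb R^d$ that is not concentrated on a hyperplane and whose Laplace transform $e^{k(\theta)}$ is finite near $0$. Its *natural exponential family* consists of the measures $e^{\langle\theta,x\rangle-k(\theta)}\mu(dx)$. The *variance function* expresses their covariance $k''(\theta)$ in terms of their mean $k'(\theta)$. A *Wishart family* is one generated by a measure on a simple Euclidean Jordan algebra, with unit $\omega$, whose Laplace transform is $\det(\omega-\theta)^{-p}$.

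**Theorem D (one equation, and Letac's problem).**

1. *A natural exponential family on $\mathbb R^d$ has a polynomial variance function of degree at most two if and only if it is an invertible affine image of a product of simple quadratic families and Wishart families.*
2. *Let $\mu$ be a probability measure on $\mathbb R^d$ with finite moments, not concentrated on the zero set of a nonzero polynomial. Let $N$ act as multiplication by $r$ on the orthogonal polynomials of degree $r$, for every $r$. Then $N$ is affine if and only if $\mu$ belongs to a family in part 1.*
3. *If this $N$ is an affine difference operator, with any finite set of shifts, then $\mu$ has an orthogonal system of Griffiths type.*

Part 3 answers the question of Iliev and Xu for all sets of shifts, in the case of linear eigenvalues, affine coefficients and Zariski dense support. We do not treat quadratic eigenvalues. The degree hypothesis in Theorem B cannot be dropped (Remark 4). Theorems A and B and Corollary C concern complex functionals and involve no positivity.

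### 1.4. Results used and sources of ideas

Besides standard facts about Euclidean Jordan algebras [6], we use two published results. For a Lie algebra $\mathfrak g\subset\mathfrak{gl}(W)$, let $\mathfrak g^{(1)}$ be the space of symmetric bilinear maps $b:W\times W\to W$ with $b(u,\cdot)\in\mathfrak g$ for all $u$.

**Fact 1** (Cartan; Kobayashi–Nagano [16]; see [19, Table 5]). *Let $\mathfrak g\subset\mathfrak{gl}(W)$ be an irreducible complex Lie algebra with $\mathfrak g^{(1)}\neq0$. Then either $\dim\mathfrak g^{(1)}=\dim W$, or $\mathfrak g$ is one of $\mathfrak{gl}(W)$, $\mathfrak{sl}(W)$, $\mathfrak{sp}(W)$, $\mathbb CI\oplus\mathfrak{sp}(W)$.*

**Fact 2** (Iarrobino–Emsalem [13]; see [3, Theorem 2]). *There is a commutative Frobenius (equivalently, Gorenstein) $\mathbb C$-algebra of dimension $14$ that is not a flat limit of semisimple algebras.*

Fact 1 is used only for Theorem D, and Fact 2 only for Corollary C.

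The construction (4) is suggested by the character algebras of Mizukawa and Tanaka [20] and by the Hassett–Tschinkel correspondence [12]. Lemma 3 below exhibits a Jordan triple system. The dichotomy in Proposition 5 is analogous to the rigidity theorems of Devyatov [5] and Fu and Hwang [8] for vector group actions.

## 2. The polynomials attached to an algebra

### 2.1. Proof of Theorem A

By (3), for $y\in A$ and $1\le i,j\le d$,
$$[e_iy]_j=[e_jy]_i,\qquad [e_iy]_0=-a[y]_i.\tag{7}$$
Let $Y=(1+Z)^{-1}$ and $\Theta=\sum\theta_je_j$. Let $G$ be the left side of (4).

The matrix $-\partial_{z_i}[Y]_j=[e_iY^2]_j$ is symmetric, so $\kappa$ is well defined. Since $\partial_{z_i}\log(1+Z)=e_iY$, the second identity in (7) gives
$$\log(1+Z)=a\kappa1+\Theta.\tag{8}$$

**The equations in $x$.** Put $\tau=e^{-a\kappa}$. By (8), $\exp\Theta=\tau(1+Z)$. Hence
$$\tau=[\exp\Theta]_0,\qquad z_i=\tau^{-1}[\exp\Theta]_i,\qquad Y=\tau\exp(-\Theta).$$
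Therefore
$$z_i\partial_{z_i}G=z_i\Big(\sum_jx_j[e_iY]_j+[Y]_i\Big)G
=\Big(\sum_jx_j[e_i\exp(-\Theta)]_j+[\exp(-\Theta)]_i\Big)[\exp\Theta]_i\,G.$$
The right side is $L_iG$, because $\partial_{x_j}G=\theta_jG$. Comparing coefficients gives $L_iM_n=n_iM_n$.

Since $\theta=z+O(z^2)$, the polynomial $S_n=g_{|n|}M_n$ equals $x^n$ plus terms of lower degree. So the $M_n$ form a basis, and the $L_i$ commute.

**The recurrences.** Define
$$V_{ij}(z)=\delta_{ij}+\sum_kt_{ijk}z_k+az_iz_j,\qquad \xi_i=\sum_jV_{ij}\partial_{z_j}.\tag{9}$$
By (3), $\sum_jV_{ij}e_j=(e_i+az_i)(1+Z)$. Hence $\xi_i\log(1+Z)=e_i+az_i$, so $\xi_i\theta_j=\delta_{ij}$. By (7),
$$\partial_{z_j}\kappa=[ZY]_j=\sum_lz_l[e_jY]_l=\sum_lz_l\,\partial_{z_j}\theta_l.$$
Thus $\xi_i\kappa=z_i$, and $x_iG=(z_i+\xi_i)G$. Comparing coefficients gives
$$x_iS_n=S_{n+e_i}+\sum_{j,k}t_{ijk}n_kS_{n+e_j-e_k}+n_i\big(1+a(|n|-1)\big)S_{n-e_i}.\tag{10}$$
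This is (6).

**Orthogonality.** Put $\rho_n=n!\,g_{|n|}$, and define a bilinear form by $(S_n,S_m)=\rho_n\delta_{nm}$. We have
$$\rho_{n+e_i}=(n_i+1)(1+a|n|)\rho_n,\qquad n_k\rho_{n+e_j-e_k}=(n_j+1)\rho_n\quad(j\ne k,\ n_k\ge1).$$
Together with (10), these show that multiplication by $x_i$ is symmetric for the form. So $\mu(f)=(f,1)$ satisfies
$$\mu(S_nS_m)=n!\,g_{|n|}\,\delta_{nm}.\tag{11}$$
If $S_n$ is defined directly as the coefficient of $z^n/n!$ in $G$, then (10) and (11) hold for every $a\in\mathbb C$, by the same proof.

**The form of the operators.** Decompose $A$ into local algebras, with characters $\chi$ and idempotents $1_\chi$. Then
$$\exp\Theta=\sum_\chi e^{\chi(\Theta)}1_\chi\sum_{r=0}^{d}\frac{(\Theta-\chi(\Theta))^r}{r!}.\tag{12}$$
So (5) is a differential–difference operator of finite order. If $A$ is semisimple, only the terms with $r=0$ survive, and (5) is a difference operator.

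Conversely, let $\mathcal E$ be the span of the functions $e^{\langle\gamma,\theta\rangle}$, $\gamma\in\mathbb C^d$. It is an integral domain, and the exponential polynomials form the polynomial ring $\mathcal E[\theta]$. The coefficient of $x_j$ in $\sum_iL_i$ is $F_j(\partial)$, where
$$F_j(\theta)=[(\exp\Theta-\tau)\exp(-\Theta)]_j=-[\exp\Theta]_0\,[\exp(-\Theta)]_j.$$
If $\sum L_i$ is a difference operator, then every $F_j$ lies in $\mathcal E$. Both factors on the right are nonzero, and degrees add in $\mathcal E[\theta]$. So all coordinates of $\exp\Theta$ lie in $\mathcal E$. By (12), $1_\chi(\Theta-\chi(\Theta))=0$ for all $\chi$ and $\Theta$. Thus
$$F_1,\dots,F_d\in\mathcal E\ \Longrightarrow\ A\text{ is semisimple}.\tag{13}$$
This completes the proof. ∎

### 2.2. The semisimple case and Iliev's theorem

Let $a=1/\beta\neq0$. Define $X\in A^*$ by $X(1)=-\beta$ and $X(e_j)=x_j$. By (8), $G=\exp X(\log(1+Z))$. If $A=\mathbb C^{d+1}$ with pointwise multiplication, this reads, in coordinates,
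$$G=\prod_{l=0}^d(1+Z_l)^{X_l},\qquad X_0=-\beta-X_1-\dots-X_d.$$

Now take a point $(c_0,C,\tilde C,U)$ of Iliev's parameter set $\mathfrak M_d$ [14, Definition 2.1]. Put $p_0=1/c_0$ and $p_k=-c_k/c_0$ for $k\ge1$, and let $\varepsilon(y)=\sum p_ky_k$. Let $e_j$ be $s_j$ times column $j$ of $U=(u_{kj})$, where $s_j^2=\tilde c_j/\beta$.

Iliev's condition $U^{\mathsf T}CU\tilde C=c_0I$ says that $\varepsilon(1)=1$, $\varepsilon(e_j)=0$ and $\varepsilon(e_ie_j)=-a\delta_{ij}$. So we have a Meixner datum. After the substitution $z_j\mapsto-z_j/s_j$, the function $G$ is his generating function in the variables $X_1,\dots,X_d$. Let $\mathsf E_k$ be the unit shift of $X_k$, with $\mathsf E_0=\mathrm{Id}$. Formula (5) becomes
$$L_i=-\tilde c_i\sum_{k,l=0}^dp_ku_{ki}u_{li}X_l\,\mathsf E_k\mathsf E_l^{-1}.$$
Since $\sum_kp_ku_{ki}=0$, this is his operator (4.1a). His equations (4.2b) are the recurrences (6), written in his coordinates and normalization.

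If $a=0$ and $A$ is semisimple, then $E$ is an ideal spanned by orthogonal idempotents $f_1,\dots,f_d$. Put $\lambda_l=\langle f_l,f_l\rangle$ and write $Z=\sum Z_lf_l$. We obtain the Charlier generating function
$$G=\prod_l(1+Z_l)^{\langle x,f_l\rangle+\lambda_l}e^{-\lambda_lZ_l}.$$

## 3. Variance matrices

In this section the field is $\mathbb R$ or $\mathbb C$, and all series are formal. Call a functional $\mu$ *normalized* if $\mu(1)=1$, $\mu(x_i)=0$ and $\mu(x_ix_j)=\delta_{ij}$. Put
$$k(\theta)=\log\mu(e^{\langle\theta,x\rangle}),\qquad z=k'(\theta).$$
Since $z=\theta+O(\theta^2)$, we may use $z$ as a coordinate. Define
$$V(z)=k''(\theta),\qquad G=e^{\langle x,\theta\rangle-k(\theta)}=\sum_nS_n(x)\frac{z^n}{n!},\qquad \xi_i=\partial_{\theta_i}=\sum_jV_{ij}\partial_{z_j}.$$
Then $S_n$ equals $x^n$ plus terms of lower degree, and
$$x_iG=(z_i+\xi_i)G,\quad \mu(G)=1,\quad\mu(x_iG)=z_i,\quad\mu(x_ix_jG)=V_{ij}+z_iz_j.\tag{14}$$

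The matrix $V$ determines $\mu$ and $G$, because $d\theta=V^{-1}dz$ and $dk=\langle z,d\theta\rangle$. For the matrix (9), this notation agrees with §2.

We say that $V$ *splits* if $V(z'+z'')=V_1(z')\oplus V_2(z'')$ for a nontrivial orthogonal decomposition of the space. In that case $\mu$ and $G$ factor accordingly.

**Lemma 1.** *Let $L$ be affine. Suppose that $\mu(Lf)=0$ and $\mu(x_jLf)=\lambda_j\mu(x_jf)$ for all $f$ and $j$. Then $LS_n=\langle\lambda,n\rangle S_n$.*

*Proof.* We have $LG=(\sum x_jF_j(\theta)+F_0(\theta))G$. Applying $\mu$ gives $F_0=-\sum z_jF_j$. By (14), $LG=\eta G$ for the vector field $\eta=\sum F_j\xi_j$. Moreover,
$$\eta z_j=\eta\,\mu(x_jG)=\mu(x_jLG)=\lambda_jz_j.$$
So $\eta=\sum\lambda_jz_j\partial_{z_j}$, and we compare coefficients of $z^n$. ∎

The equivalence of (b) and (c) in the next lemma is known [7, 22].

**Lemma 2.** *Let $\mu$ be normalized and positive definite, and define $N$ as in Theorem D. The following are equivalent:*

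(a) *$N$ is affine;*

(b) *each $S_n$ is orthogonal to all polynomials of degree less than $|n|$;*

(c) *$V$ is a polynomial of degree at most two.*

*In this case the series $F=(F_1,\dots,F_d)$ belonging to $N$ is $F(\theta)=V(z)^{-1}z$.*

*Proof.* Lemma 1 gives (a)⇒(b). If (b) holds, then
$$NG=\sum z_j\partial_{z_j}G=\langle V^{-1}z,x-z\rangle G.$$
Expressing $z$ through $\theta$ gives (a) and the formula for $F$.

The last identity in (14) gives (b)⇒(c). If (c) holds, each operator $z_i+\xi_i$ raises degrees by at most one. So $\mu(x^\alpha G)=(z+\xi)^\alpha1$ has degree at most $|\alpha|$, which is (b). ∎

Now suppose that
$$V(z)=I+T_z+Q(z),$$
with $T_z$ linear and $Q(z)$ homogeneous quadratic in $z$. Both are symmetric matrices. Put
$$u\circ v=T_uv,\qquad t(u,v,w)=\langle T_uv,w\rangle,\qquad Q(u,m)=Q(u+m)-Q(u)-Q(m),$$
$$R(u,m;v,w)=\langle Q(u,m)v,w\rangle,\qquad B(u,v)m=Q(u,m)v.$$
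Let $\mathfrak h$ be the set of matrices $H$ such that
$$Q(Hu,m)+Q(u,Hm)=HQ(u,m)+Q(u,m)H^{\mathsf T}\quad\text{for all }u,m.\tag{15}$$
Equivalently, the linear map $\mathcal Q:zz^{\mathsf T}\mapsto Q(z)$ on symmetric matrices commutes with $X\mapsto HX+XH^{\mathsf T}$. Hence $\mathfrak h$ is a Lie algebra. Applying (15) to $v$ gives
$$[H,B(u,v)]=B(Hu,v)-B(u,H^{\mathsf T}v)\qquad(H\in\mathfrak h).\tag{16}$$

**Lemma 3.** *The form $t$ is totally symmetric, and*
$$R(u,m;v,w)=R(v,w;u,m),\qquad B(u,v)^{\mathsf T}=B(v,u),\tag{17}$$
$$B(u,v)-B(v,u)=[T_u,T_v].\tag{18}$$
*The algebra $\mathfrak h$ is closed under transposition and contains every $T_u$ and every $B(u,v)$.*

*Proof.* The expression
$$k'''(\theta)(u,v,w)=\big\langle\big(T_{V(z)u}+Q(z,V(z)u)\big)v,w\big\rangle$$
is symmetric in $u,v,w$. Its constant term is $t$, so $t$ is totally symmetric. Its parts of degrees $1$, $2$ and $3$ in $z$ are
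$$\langle z\circ u,v\circ w\rangle+R(z,u;v,w),\tag{19}$$
$$R(z,T_uz;v,w)+\tfrac12R(z,z;u,v\circ w),\tag{20}$$
$$R(z,Q(z)u;v,w).\tag{21}$$
Each of these is symmetric in $u,v,w$.

Expression (19) is also symmetric in $z,u$, hence in all four arguments. Exchanging the two pairs gives (17). Exchanging $u$ and $v$ gives (18).

For any matrix $H$, put
$$\Omega_H(z,y;v,w)=R(Hz,y;v,w)+R(z,Hy;v,w)-R(z,y;H^{\mathsf T}v,w)-R(z,y;v,H^{\mathsf T}w).$$
This form is symmetric within each pair, and it vanishes exactly when $H\in\mathfrak h$. By (17),
$$\Omega_H(z,y;v,w)=-\Omega_{H^{\mathsf T}}(v,w;z,y).\tag{22}$$
So $\mathfrak h$ is closed under transposition.

Differentiate (21) with respect to $z$ in the direction $q$, and use (17). We find that
$$R(z,B(q,u)z;v,w)+\tfrac12R(z,z;u,Q(v,w)q)\tag{23}$$
is symmetric in $u,v,w$.

Let $H_u$ be either $T_u$ or $B(q,u)$. Then $b(u,v)=H_u^{\mathsf T}v$ is $u\circ v$ or $Q(u,v)q$, respectively, and is symmetric in $u,v$. The quantity $\Omega_{H_u}(z,z;v,w)$ equals twice (20), respectively twice (23), minus
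$$R(z,z;u,b(v,w))+R(z,z;v,b(u,w))+R(z,z;w,b(u,v)).$$
After polarizing in $z$, it follows in both cases that $\Omega_{H_u}(z,y;v,w)$ is symmetric in $u,v,w$.

For $H_u=T_u$, (22) shows that it is also symmetric in $u,z,y$. So it is symmetric in all five arguments, and (22) forces it to vanish.

For $H_u=B(q,u)$, (22) shows that it is also symmetric in $q,z,y$. By polarization, it suffices to evaluate it at $q=y=z$ and $u=w=v$. There it equals
$$2\langle Q(v,v)z,Q(z,z)v\rangle-2\langle Q(z,z)v,Q(v,v)z\rangle=0.\qquad∎$$

**The simple case.** Suppose $Q(z)=azz^{\mathsf T}$. Then (18) becomes $[T_u,T_v]=a(uv^{\mathsf T}-vu^{\mathsf T})$. Adjoin a unit and define the commutative product $uv=u\circ v-a\langle u,v\rangle1$. For vectors $u,v,w$,
$$u(vw)-v(uw)=[T_u,T_v]w-a\big(\langle v,w\rangle u-\langle u,w\rangle v\big)=0.$$
So this product is associative, and $V$ has the form (9). If $\mu(fg)$ is nondegenerate, then (11) forces every $g_r\neq0$. In that case we have a Meixner datum, and $S_n=g_{|n|}M_n$.

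## 4. The converse

### 4.1. Proof of Theorem B

Theorem A shows that condition 3 implies conditions 1 and 2.

For the converse, make an affine change of variables so that $x_j=P_{e_j}/\sqrt{h_{e_j}}$. Then $\mu$ is normalized. We first show that each of conditions 1 and 2 forces $P_n$ to be proportional to $S_n$.

**Assume condition 1.** Each $L_i$ is diagonal in an orthogonal basis, so it is symmetric. Also $L_i1=0$ and $L_ix_j=\delta_{ij}x_j$. Lemma 1 gives $L_iS_n=n_iS_n$. The joint eigenspaces of the $L_i$ are one-dimensional, so $S_n$ is proportional to $P_n$.

**Assume condition 2.** Replace $P_n$ by $r_0r^nP_n$, with suitable nonzero constants $r_0,r_1,\dots,r_d$, so that $P_0=1$ and $P_{e_j}=x_j$. This preserves the degrees of the coefficients in (2).

By orthogonality, only shifts with $|\gamma|\in\{-1,0,1\}$ occur. Suppose $b_{i,\gamma}\ne0$ and $\gamma_l<0$. Then $b_{i,\gamma}$ vanishes on $n_l=0$, so it is a multiple of $n_l$. The boundary condition then forces $\gamma_l=-1$, and $\gamma$ has no other negative entry. We obtain the following description.

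- The terms with $|\gamma|=-1$ are $c_{il}n_lP_{n-e_l}$. Taking $n=e_l$ and applying $\mu$ gives $c_{il}=\delta_{il}$.
- Multiplication by $x_i$ is symmetric, so the only shift with $|\gamma|=1$ is $e_i$. Also $b_{i,e_i}(0)=1$.
- Since $b_{i,0}(0)=\mu(x_i)=0$, the terms with $|\gamma|=0$ are constant linear combinations of the $n_lP_{n+e_k-e_l}$.

Define a linear map $\Phi:\Pi\to\mathbb C[w]$ by $\Phi(P_n)=w^n$. It turns multiplication by $x_i$ into $w_i+\zeta_i$, where $\zeta_i$ is a polynomial vector field equal to $\partial_{w_i}$ at the origin. These operators commute, so
$$[\zeta_i,\zeta_j]=0,\qquad\zeta_iw_j=\zeta_jw_i.$$
The first relation gives local coordinates $\theta$, vanishing at the origin, with $\zeta_i=\partial_{\theta_i}$. The second gives $w=\tilde k'(\theta)$ for a function $\tilde k$ with $\tilde k(0)=0$. Hence
$$\Phi(f)=e^{-\tilde k}f(\partial_\theta)e^{\tilde k}.$$
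Since $\Phi(f)(0)=\mu(f)$, we get $\tilde k=k$, $w=z$ and $\Phi(f)=\mu(fG)$. Thus $\mu(P_nS_m)=n!\,\delta_{nm}$, so $S_m$ is proportional to $P_m$.

**The factorization.** In both cases the $S_n$ are mutually orthogonal. The polynomial $x_ix_j-S_{e_i+e_j}$ has degree at most one. So among the indices with $|n|\ge2$, only $n=e_i+e_j$ contributes to $\mu(x_ix_jG)$. By (14), $V$ has degree at most two, and
$$Q(z)_{ij}=a_{ij}z_iz_j,\qquad a_{ij}=a_{ji}.$$

The fields $\xi_i$ commute. Hence so do their quadratic parts $q_i=z_i\sum_la_{il}z_l\partial_{z_l}$. We compute
$$0=[q_i,q_j]z_l=a_{ij}(a_{jl}-a_{il})z_iz_jz_l.$$
So rows $i$ and $j$ of $(a_{ij})$ coincide whenever $a_{ij}\ne0$. Partition the indices into classes $J$ with equal rows. Then $a_{ij}=0$ between different classes. By symmetry, $a_{ij}$ has a constant value $a_J$ on $J\times J$. At most one class has $a_J=0$.

Let $a_J\neq0$. Take $z\ne0$ supported in $J$, and $w$ supported outside $J$. Then $Q(z,y)w=0$ for every $y$. Apply (15), with $H=T_u$ and both arguments equal to $z$, to the vector $w$. This gives
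$$0=Q(z)T_uw=a_J\,t(u,w,z)\,z.$$
Hence $t(e_i,e_j,e_k)=0$ unless $i,j,k$ lie in one class.

So $V$ is a direct sum over the classes, and each summand has quadratic part $a_Jzz^{\mathsf T}$. The form $\mu(fg)$ is nondegenerate on each factor. The simple case of §3 now gives condition 3.

Finally, the $L_i$ are determined by (1), so they are the operators (5) of the factors. The last assertion follows from Theorem A and (13). ∎

### 4.2. Proof of Corollary C

Take the algebra $A$ of Fact 2, and choose a Meixner datum on it with $a=1$. This gives a system in $13$ variables. Let $(P_n)$ be its product with $d-13$ Hermite systems, which have $a=0$ and $t=0$.

Suppose that systems $(P_n^{\nu})$ of Griffiths type converge coefficientwise to $(P_n)$. The value $\mu^\nu(f)$ is $P_0^\nu$ times the coefficient of $P_0^\nu$ in $f$. So all moments converge. For suitable square roots, the normalized coordinates $P^\nu_{e_j}/\sqrt{h^\nu_{e_j}}$ also converge.

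The coefficients $t^\nu_{ijk}$ and $a^\nu_{ij}$ of the variance matrix are polynomials in the normalized moments. Hence they converge to those of $(P_n)$. In particular, $a^\nu_{1j}\to1$ for $j\le13$, and $a^\nu_{1j}\to0$ for $j>13$. Each $a^\nu_{1j}$ equals $0$ or $a^\nu_{11}$. So for large $\nu$, the indices $1,\dots,13$ form exactly one factor.

The normalized coordinates are unique up to signs, so the algebra (3) of this factor is semisimple. Its multiplication table converges to that of $A$. The semisimple tables with a fixed unit form one orbit of a connected algebraic group, so their closure is irreducible. The tautological family over this closure exhibits $A$ as a flat limit of semisimple algebras. This contradicts Fact 2. ∎

**Remark 4.** The degree hypothesis in Theorem B is necessary. Let $H_n$ be the product Hermite system in three variables, with operators $L_i$. Let $J$ be the linear vector field of a nonzero nilpotent element of $\mathfrak{so}_3(\mathbb C)$. It is skew for the Gaussian functional and locally nilpotent. So $U=\exp(J^3)$ is orthogonal, and $P_n=UH_n$ is an orthogonal system.

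The operator $\operatorname{ad}J$ is locally nilpotent on the Weyl algebra. So is $\operatorname{ad}(J^3)$, which is the product of $\operatorname{ad}J$ and an operator commuting with it. Hence $UL_iU^{-1}$ and $U^{-1}x_iU$ lie in the Weyl algebra. Thus $(P_n)$ satisfies (1) and (2) with operators of finite order and polynomial coefficients.

However, $U$ is the identity in degree one and a nontrivial unipotent map in degree two. So $P_{e_j}=x_j$, but some $P_n$ is not proportional to $S_n=H_n$. By §4.1, this system fails the conditions of Theorem B.

## 5. Quadratic variance functions

In this section $E=\mathbb R^d$.

**Proposition 5.** *Let $V=I+T_z+Q(z)$ be the variance matrix of a real normalized functional, and suppose that $V$ does not split. Then one of the following holds.*

1. *$Q(z)=azz^{\mathsf T}$ for some $a\in\mathbb R$.*
2. *$E$ is a simple Euclidean Jordan algebra, with product $u\cdot v$ and unit $\omega$. For some $p>0$ we have $\langle u,v\rangle=p\operatorname{tr}(u\cdot v)$ and*
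$$k(\theta)=-p\log\det(\omega-\theta)-p\operatorname{tr}\theta.\tag{24}$$

*Proof.* Assume that the first alternative fails. Then $d\ge2$ and $Q\neq0$.

**Step 1: $\mathfrak h$ acts irreducibly on $E$.** Let $E'$ be an invariant subspace. Its orthogonal complement $E''$ is invariant too, since $\mathfrak h$ is closed under transposition.

By Lemma 3, the quantities $\langle T_um,w\rangle$ and $R(u,m;v,w)=\langle B(u,v)m,w\rangle$ vanish when $m$ and $w$ lie in different summands. Take all arguments in $E'\cup E''$. By their symmetries, $t$ and $R$ then vanish unless all arguments lie in the same summand. Since $V$ does not split, $E'$ is $0$ or $E$.

In particular, every symmetric matrix commuting with $\mathfrak h$ is scalar.

**Step 2: the $T_u$ do not all commute.** Suppose that they do. By (17) and (18), every $B(u,v)$ is symmetric. By (16), their span $\mathfrak b$ is an ideal of $\mathfrak h$. The elements of $[\mathfrak b,\mathfrak b]$ are both symmetric and skew, so $\mathfrak b$ is abelian.

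For $H\in\mathfrak b$ we therefore have $(\operatorname{ad}H)^2=0$ on $\mathfrak h$. But $\operatorname{ad}H$ is diagonalizable, because $H$ is real symmetric. So $H$ commutes with $\mathfrak h$, and is scalar. Now apply $B(u,v)m=B(m,v)u$ to linearly independent $u,m$. It gives $B(u,v)=0$ for all $u,v$, contradicting $Q\ne0$.

**Step 3: $\mathfrak h_{\mathbb C}$ acts irreducibly on $\mathbb C^d$.** By Step 1, it suffices to show that the commutant of $\mathfrak h$ is $\mathbb RI$. The commutant is closed under transposition, and its symmetric elements are scalar.

Let $J$ be a skew element of the commutant. It commutes with every $T_u$, so moving $J$ from one argument of $t$ to another changes the sign. Thus
$$t(Ju,v,w)=-t(u,Jv,w)=t(u,v,Jw)=-t(Ju,v,w).$$
If $J\ne0$, then $J$ is invertible by Schur's lemma, and so $t=0$. This contradicts Step 2.

**Step 4: there is $\omega\in E$ with $T_u=Q(\omega,u)$ for all $u$.** For $q\in E$, put $b_q(u,v)=Q(u,v)q=B(u,q)v$. By Lemma 3, $b_q\in\mathfrak h^{(1)}$.

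The kernel of $q\mapsto b_q$ is $\mathfrak h$-invariant, by (16) and closure under transposition. It is proper, so it is zero. Hence $\dim\mathfrak h^{(1)}\ge d$, and Fact 1 applies to $\mathfrak h_{\mathbb C}$.

Each of the four algebras listed in Fact 1 acts irreducibly on $S^2\mathbb C^d$. If $\mathfrak h_{\mathbb C}$ were one of them, Schur's lemma would make $\mathcal Q$ scalar. That is the first alternative, which we excluded. Since prolongation commutes with complexification, $\dim\mathfrak h^{(1)}=d$.

By Lemma 3, the product $\circ$ also belongs to $\mathfrak h^{(1)}$. Hence it equals $b_\omega$ for some $\omega\in E$. By (17),
$$t(u,v,w)=R(u,v;\omega,w)=R(\omega,w;u,v).\tag{25}$$
So $T_w=Q(\omega,w)$.

**Step 5: $T_\omega=2I$.** Put $K=T_\omega$. Apply (15) with $H=T_u$ to the pair $(m,\omega)$. By Step 4,
$$Q(m,Ku)=T_uT_m+T_mT_u-T_{u\circ m}.\tag{26}$$
The right side is symmetric in $u,m$, so $Q(m,Ku)=Q(Km,u)$. With (17), this allows $K$ to be moved within either pair of arguments of $R$.

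Since $K$ is symmetric and lies in $\mathfrak h$, the identity $\Omega_K=0$ now gives
$$R(Ku,m;v,w)=R(u,m;Kv,w).$$
Thus $K$ can be moved freely among all four arguments of $R$. By (25), the same holds for $t$. If $K$ had two distinct eigenvalues, $V$ would split along its eigenspaces. So $K=\lambda I$.

Applying (26) to $v$ gives
$$\lambda B(u,v)=T_{u\circ v}+[T_u,T_v].\tag{27}$$
Antisymmetrizing and using (18), we get $\lambda[T_u,T_v]=2[T_u,T_v]$. By Step 2, $\lambda=2$.

**Step 6: the Jordan algebra.** Define $u\cdot v=\frac12u\circ v$ and $\ell_u=\frac12T_u$. This product is commutative and has unit $\omega$. The inner product is associative for it, since $t$ is symmetric. By (27), (16) and (18),
$$\tfrac12[T_u,T_{u\circ u}]=[T_u,B(u,u)]=B(u\circ u,u)-B(u,u\circ u)=-[T_u,T_{u\circ u}].$$
So $[\ell_u,\ell_{u\cdot u}]=0$, and $E$ is a Euclidean Jordan algebra.

By (26), $Q(u)=2\ell_u^2-\ell_{u\cdot u}$ is its quadratic representation. In particular, $Q(\omega)=I$, and Step 4 gives
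$$V(z)=Q(\omega+z).$$
A decomposition into ideals would split $V$, so the algebra is simple. Its associative inner product is therefore $p\operatorname{tr}(u\cdot v)$ for some $p>0$ [6, §III.4].

For this inner product, the right side of (24) has gradient $(\omega-\theta)^{-1}-\omega$ and Hessian $Q((\omega-\theta)^{-1})$ [6, §§II.3, III.4]. So its variance matrix is $Q(\omega+z)$. Since $V$ determines $k$, formula (24) follows. ∎

### Proof of Theorem D

**Part 1.** Simple quadratic families and Wishart families have quadratic variance functions. This property is preserved by products and invertible affine maps.

Conversely, choose a member $\mu$ of a family with quadratic variance function, and normalize it by an affine map. Decompose $V$ orthogonally into summands that do not split. Near $0$, the function $k$ is the sum of the corresponding cumulant functions. So $\mu$ is the product of its marginals on these summands.

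Apply Proposition 5 to each marginal. In the first case, the identity $k''=V(k')$ extends analytically to the whole open parameter domain, so the marginal generates a simple quadratic family. In the second case, (24) shows that an affine image of the marginal generates a Wishart family.

**Part 2.** Normalize $\mu$. By Lemma 2, $N$ is affine exactly when the formal variance matrix is a polynomial of degree at most two.

In that case the equations $d\theta=V^{-1}dz$ and $dk=\langle z,d\theta\rangle$ show that $k$ converges near $0$. So the moment series converges near $0$. Its even terms give $\int\cosh(sx_j)\,d\mu<\infty$ for small $s$ and every $j$. Hence the Laplace transform is finite near $0$, and $\mu$ generates a family with quadratic variance function. Part 1 now gives both directions.

**Part 3.** By part 2, $\mu$ is a product, and $N$ is the sum of the corresponding operators of the factors. Since $N$ is a difference operator, its series $F_1,\dots,F_d$ lie in $\mathcal E$.

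On a factor of the form (24), Lemma 2 gives
$$F(\theta)=Q(\omega-\theta)\big((\omega-\theta)^{-1}-\omega\big)=\theta-\theta\cdot\theta.$$
This is a nonconstant polynomial, so no such factor occurs. By the simple case of §3, each remaining factor comes from a Meixner datum. Its algebra is semisimple by (13). ∎
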